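\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}


\title[Dual dynamical systems without fundamental domains]{Pairs of dual dynamical systems without fundamental domains and Jones indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{abstract}
Vershik showed that two commuting actions with fundamental domains of finite measure generate factors of type $\II_1$ which are mutual commutants and have reciprocal coupling constants. We study the same construction when no fundamental domains are assumed. For amenable groups, and in particular for two commuting transformations, it produces a given pair of commuting $\II_1$ factors \emph{if and only if both are hyperfinite and the pair has a real structure}. Two numbers occur as the coupling constants \emph{if and only if their product is a Jones index}. For non-elementary hyperbolic groups, in contrast, finiteness of the coupling constants forces the fundamental domains to exist.
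\end{abstract}

\maketitle

\section{The Scheme and Basic Definitions}

Let $(X,\mu)$ be a standard $\sigma$-finite measure space carrying left actions of two countably infinite groups $G$ and $H$. We require the following.
\begin{enumerate}
\item The actions commute, and the resulting action of $G\times H$ is free and ergodic.
\item The measure $\mu$ is invariant under $G\times H$.
\end{enumerate}

Denote by $\cC_G$ and $\cC_H$ the algebras of $G$-invariant and of $H$-invariant functions in $L^\infty(X)$. Then $\cC_H=L^\infty(Y)$ and $\cC_G=L^\infty(Z)$, where $Y$ and $Z$ are the spaces of ergodic components. We write $y\colon X\to Y$ and $z\colon X\to Z$ for the quotient maps. The group $G$ acts ergodically on $Y$, and $H$ acts ergodically on $Z$. These are the \emph{quotient systems}, and our last condition concerns them.
\begin{enumerate}
\setcounter{enumi}{2}
\item The quotient systems are free, and their measure classes contain invariant probability measures $\nu_Y$ and $\nu_Z$.
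\end{enumerate}

The groups are represented in $L^2(X,\mu)$ by the operators
\[
(U_gf)(x)=f(g^{-1}x),\qquad (V_hf)(x)=f(h^{-1}x),
\]
and bounded functions act by multiplication. This gives two commuting von Neumann algebras
\[
\cA_G=\bigl(\{U_g\}_{g\in G}\cup\cC_H\bigr)'',\qquad
\cA_H=\bigl(\{V_h\}_{h\in H}\cup\cC_G\bigr)''.
\]

\begin{definition*}
Two actions satisfying (1)--(3) form a \emph{dual pair}. The pair is of \emph{finite type} if the algebras $\cA_G$ and $\cA_H$ are finite.
\end{definition*}

The construction is due to Vershik \cite{V}, and we use its measure-theoretic form. In place of (3), he assumes that both actions have fundamental domains $F_G$ and $F_H$ of finite measure. This implies (3), with $Y=F_H$ and $Z=F_G$. His main theorem says that $\cA_G$ and $\cA_H$ are then factors of type $\II_1$, that each is the commutant of the other, and that their coupling constants are the two ratios of $\mu(F_G)$ and $\mu(F_H)$. In our setting both actions may be conservative.

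We recall the facts about coupling constants that will be used; see \cite{MvN,J}. Let $M$ be a $\II_1$ factor with trace $\tau$ on a Hilbert space $\cH$. All Hilbert spaces are separable. The \emph{coupling constant} $\lambda(M)\in(0,\infty]$ is the dimension of $\cH$ over $M$: if $\cH\cong\bigoplus_iL^2(M)p_i$ for projections $p_i\in M$, then $\lambda(M)=\sum_i\tau(p_i)$. Dimension over an abelian algebra with a fixed probability measure is defined in the same way. The number $\lambda(M)$ is finite exactly when $M'$ is finite, and then $\lambda(M)\lambda(M')=1$. If $M\subset P$ are $\II_1$ factors and $\lambda(P)<\infty$, then $\lambda(M)=[P:M]\,\lambda(P)$. By Jones' theorem, the index $[P:M]$ belongs to
\[
\cI=\{4\cos^2(\pi/n):n=3,4,\dots\}\cup[4,\infty].
\]

\begin{definition*}
A pair $(M,N)$ of commuting factors on $\cH$ is \emph{real} if there is an antiunitary operator $J$ with $J^2=1$, $JMJ=M$ and $JNJ=N$. Two pairs are \emph{spatially isomorphic} if one unitary operator carries the factors of the first pair to the corresponding factors of the second.
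\end{definition*}

Let us place the problem among earlier work. Commuting actions with fundamental domains of finite measure are Gromov's measure equivalence couplings \cite{Gr}, and they correspond to stable orbit equivalences of the quotient systems \cite{Fu}. Commutation theorems for algebras generated by translations and invariant functions go back to Takesaki \cite{T} and Rieffel \cite{R}. Ishan, Peterson and Ruth \cite{IPR} replaced $L^\infty(X)$ by a semifinite von Neumann algebra, while keeping fundamental domains in the form of projections. Here we keep the measure space and give up the fundamental domains. We know of no earlier description of the pairs of factors, or of the coupling constants, that arise in this way. The tools that we borrow from quantum information theory are credited in Section~3.

\section{The Theorem on Coupling Constants}

\begin{theorem}\label{main}
\textup{1.} For a dual pair of finite type, $(\cA_G,\cA_H)$ is a real pair of $\II_1$ factors. They are the crossed products $L^\infty(Y)\rtimes G$ and $L^\infty(Z)\rtimes H$, with Cartan subalgebras $\cC_H$ and $\cC_G$, and
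\[
\lambda(\cA_G)\,\lambda(\cA_H)\in\cI .
\]

\textup{2.} Fix free ergodic probability-preserving actions of infinite amenable groups $G$ and $H$. A pair of commuting $\II_1$ factors is spatially isomorphic to $(\cA_G,\cA_H)$, for some dual pair with these quotient systems, if and only if it is real and both factors are hyperfinite. The dual pair can always be chosen so that neither action has a fundamental domain.

\textup{3.} Two numbers $\lambda_1,\lambda_2\in(0,\infty]$ are the coupling constants of a dual pair of finite type if and only if $\lambda_1\lambda_2\in\cI$. All of these values occur already for $G=H=\Z$.

\textup{4.} If the action of $H$ in a dual pair has a fundamental domain, then $\cA_H$ is a $\II_1$ factor and $\cA_G=\cA_H'$. Such a pair is of finite type if and only if the action of $G$ also has a fundamental domain. In that case both domains have finite measure, and\footnote{The two ratios are printed in the opposite order in \cite[Theorem~1]{V}. The order given here agrees with Theorems~2 and~4 of that paper.}
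\[
\lambda(\cA_G)=\frac{\mu(F_G)}{\mu(F_H)},\qquad
\lambda(\cA_H)=\frac{\mu(F_H)}{\mu(F_G)}.
\]

\textup{5.} Let $G$ be a non-elementary hyperbolic group, and let $H$ be arbitrary. If a dual pair is of finite type and both coupling constants are finite, then both actions have fundamental domains, so that assertion~\textup{4} applies.
\end{theorem}

Assertions 2 and 3 are the main results. Assertion 4 contains Vershik's theorem and is proved by classical means. Assertion 5 is a consequence of a theorem of Popa and Vaes \cite{PV}; compare the use of Cartan subalgebras to control subfactors in \cite{DV}. Assertions 4 and 5 both rely on the following criterion.

\begin{lemma}\label{wander}
Given a dual pair, suppose that a nonzero closed subspace of $L^2(X,\mu)$ is invariant under $\cC_G$ and $\cC_H$ and has finite dimension over $\cC_G$. Then the action of $G$ has a fundamental domain.
\end{lemma}

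\begin{proof}
Take $\xi\ne0$ in the subspace. Let $m=\int m_z\,d\nu_Z(z)$ be the image of $|\xi|^2\mu$ in $Y\times Z$. The closed span of $\cC_G\cC_H\xi$ is isomorphic to $L^2(m)$, so
\[
\int\dim L^2(Y,m_z)\,d\nu_Z(z)<\infty .
\]
Thus almost every $m_z$ has finite support, and there is a Borel map $\vartheta\colon Z\to Y$ whose graph has positive $m$-measure. The set $E=\{x:y(x)=\vartheta(z(x))\}$ has positive measure. If $x$ and $gx$ both lie in $E$, then $gy(x)=y(x)$, and $g=e$ by (3). Hence $E$ is $G$-wandering, and so is every $hE$. Enumerate $H=\{h_1,h_2,\dots\}$. By ergodicity, $\bigcup_i\bigl(h_iE\setminus\bigcup_{j<i}Gh_jE\bigr)$ is a fundamental domain for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Let $\tau$ be a normal tracial state on $\cA_G$. Its restriction to $L^\infty(Y)$ is $G$-invariant, so it equals $\nu_Y$ by ergodicity. For $g\ne e$, partition $Y$ into countably many sets $B$ with $B\cap gB=\varnothing$. Since $1_BU_g1_B=0$, we obtain
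\[
\tau(\phi U_g)=\delta_{g,e}\int\phi\,d\nu_Y,\qquad \phi\in L^\infty(Y).
\]
So the finite algebra $\cA_G$ has a unique normal tracial state. It is therefore a factor, and the formula identifies it with the crossed product. The same holds for $\cA_H$. Complex conjugation of functions shows that the pair is real. If $\lambda(\cA_H)<\infty$, then
\[
\lambda(\cA_G)\lambda(\cA_H)=\lambda(\cA_G)/\lambda(\cA_H')=[\cA_H':\cA_G]\in\cI.
\]
Otherwise the product is $\infty$, which also belongs to $\cI$.

\smallskip
2. By the Ornstein--Weiss theorem \cite{OW}, all free ergodic probability-preserving actions of infinite amenable groups are orbit equivalent. In particular, their crossed products are isomorphic to the hyperfinite $\II_1$ factor $R$. Together with assertion 1, this proves necessity. The converse is proved in Sections 3 and 4.

\smallskip
3. By assertions 1 and 2, it suffices to find a real pair of hyperfinite factors with coupling constants $\lambda_1,\lambda_2$ whenever $r=\lambda_1\lambda_2\in\cI$. If both numbers are infinite, take $R\otimes1$ and $1\otimes R$ on $L^2(R)\otimes L^2(R)$. Otherwise we may assume that $\lambda_2<\infty$.

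There is an inclusion $M\subset P$ of hyperfinite $\II_1$ factors of index $r$, together with an involutive antilinear $*$-automorphism $\kappa$ of $P$ preserving $M$. For $r=1$ and $r=\infty$, use $R\subset R$ and $R\otimes1\subset R\mathbin{\bar\otimes}R$. For the other values, use Jones' inclusion $\{e_2,e_3,\dots\}''\subset\{e_1,e_2,\dots\}''$ from \cite{J}. The trace of every word in the Jones projections $e_i$ is real, so $\kappa(e_i)=e_i$ defines the required map.

Extend $\kappa$ to an antiunitary involution $J$ of $L^2(P)\otimes\ell^2$. The factor $P$ contains $\kappa$-fixed projections of every trace in $[0,1]$, by the structure theorem recalled in Section 4.1. Multiplying on the right by such projections, we obtain a $J$-invariant $P$-submodule of dimension $1/\lambda_2$. On this submodule the pair $(M,P')$ is real, both factors are hyperfinite, and $\lambda(P')=\lambda_2$, $\lambda(M)=r/\lambda_2=\lambda_1$.

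\smallskip
4. Under the identification $F_H=Y$, the restriction of $\mu$ is a $\sigma$-finite $G$-invariant measure equivalent to $\nu_Y$. By ergodicity it is a multiple of $\nu_Y$, so $\mu(F_H)<\infty$.

Decompose $L^2(F_H)$ into an orthogonal sum of cyclic $\cC_G$-modules. Their generators $\xi_i$ can be normalized so that $\langle\phi\xi_i,\xi_i\rangle=\int_{Z_i}\phi\,d\nu_Z$ for some sets $Z_i\subset Z$. Then
\[
\langle\phi V_h\xi_i,\xi_j\rangle=\delta_{i,j}\,\delta_{h,e}\int_{Z_i}\phi\,d\nu_Z,\qquad\phi\in\cC_G .
\]
Hence $L^2(X)\cong\bigoplus_iL^2(L^\infty(Z)\rtimes H)1_{Z_i}$. So $\cA_H$ is a $\II_1$ factor, and
\[
\lambda(\cA_H)=\sum_i\nu_Z(Z_i)=\dim_{\cC_G}L^2(F_H).
\]

Let $T\in\cA_G'$. Since $T$ commutes with $\cC_H$, it decomposes into operators on the spaces $\ell^2(Hx)$, $x\in F_H$. Let $\phi_h(x)$ be the matrix entry in position $(x,h^{-1}x)$. Then $\phi_h\in L^\infty(X)$. For $\xi$ supported in any fundamental domain of $H$, we have the orthogonal expansions
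\[
T\xi=\sum_h\phi_hV_h\xi,\qquad T^*\xi=\sum_h(\phi_hV_h)^*\xi .
\]
The first of them determines the functions $\phi_h$. As $G$ permutes the fundamental domains of $H$, the relation $U_gTU_g^*=T$ gives $\phi_h\in\cC_G$. So the partial sums $T_n$ of $\sum\phi_hV_h$ lie in $\cA_H$. If $S\in\cA_H'$, and each of $\xi,\eta$ is supported in a fundamental domain, then
\[
\langle ST\xi,\eta\rangle=\lim_n\langle S\xi,T_n^*\eta\rangle=\langle TS\xi,\eta\rangle .
\]
Such vectors are total, so $T\in\cA_H$. This proves that $\cA_G=\cA_H'$.

If $\cA_G$ is finite, then $\lambda(\cA_H)<\infty$, and Lemma~\ref{wander} applied to $L^2(F_H)$ gives $F_G$. Conversely, suppose that $F_G$ exists. By symmetry it has finite measure and $\cA_G$ is a $\II_1$ factor. As the cyclic modules above we may take $L^2(F_H\cap gF_G)$, $g\in G$. Their dimensions are $\mu(F_H\cap gF_G)/\mu(F_G)$, with sum $\mu(F_H)/\mu(F_G)$.

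\smallskip
5. We use the following case of \cite[Theorem 1.4]{PV}. Let a non-elementary hyperbolic group $G$ act on an amenable tracial von Neumann algebra $B$, preserving the trace. Let $p\in B\rtimes G$ be a projection, and let $C\subset p(B\rtimes G)p$ be an abelian von Neumann subalgebra whose normalizer generates a nonamenable algebra. Then there is a nonzero partial isometry $v\in p(B\rtimes G)$ with $Cv\subset vB$.

Put $M=\cA_G$, and make $L^2(X)$ a right $M$-module by means of the antiautomorphism $\phi U_g\mapsto U_g^*\phi$. It has finite dimension, so it is isomorphic to $p(\CC^k\otimes L^2(M))$ for a projection $p\in\mathrm M_k(M)$. Here $\mathrm M_k(M)=B\rtimes G$ with $B=\mathrm M_k(\cC_H)$. The factor $\cA_H$ has finite index in $p\,\mathrm M_k(M)p$, so it is nonamenable. Hence the quoted theorem applies to $C=\cC_G$. The columns of $v$ generate a nonzero $\cC_H$-submodule of $L^2(X)$ which has dimension at most $k$ and is invariant under $\cC_G$. By Lemma~\ref{wander}, with the groups interchanged, $H$ has a fundamental domain. By assertion 4, so does $G$.
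\end{proof}

\begin{remarks}
1. In \cite{V}, the equality $\cA_G'=\cA_H$ is inferred from the fact that the two algebras together act irreducibly. Example (a) of Section 5 shows that irreducibility alone does not suffice. This is why we included a proof of the equality.

2. Assertion 3 settles the range of the coupling constants over all countable groups. For fixed groups, the theorem treats the amenable and the hyperbolic cases. We do not have a description for every pair of nonamenable groups.
\end{remarks}

\section{Turning Orthonormal Vectors into Indicator Functions}

To prove assertion 2, we must present an abstract Hilbert space as $L^2(X,\mu)$ in such a way that suitable matrix units of both factors act by moving sets. This section contains the finite-dimensional part of the argument. Its vector spaces are real.

For a $d\times d$ matrix put $\|A\|_2=(d^{-1}\Tr A^{\top}A)^{1/2}$. For a nonempty finite set $E$ put $u_E=|E|^{-1/2}1_E$. Square brackets around a statement denote $1$ if it is true and $0$ otherwise. Let
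\[
\Phi_d=d^{-1/2}\sum_{i=1}^d\delta_i\otimes\delta_i\in\R^d\otimes\R^d .
\]
The vector $(A\otimes B)\Phi_d$ has coordinates $d^{-1/2}(AB^{\top})_{ij}$, and its norm is $\|AB^{\top}\|_2$.

\begin{definition*}
Let $\cF$ be a finite-dimensional Euclidean space, and let $K,T$ be finite sets. A \emph{local transformation} is an isometry of the form
\[
\Lambda\colon\R^a\otimes\cF\to\R^K\otimes\R^T=\R^{K\times T},\qquad
\Lambda\xi=(A\otimes B)(\xi\otimes\Phi_d),
\]
where $A\colon\R^a\otimes\R^d\to\R^K$ is a \emph{surjective} isometry and $B\colon\cF\otimes\R^d\to\R^T$ is an isometry. Thus one copy of $\R^d$ joins the left factor, and the other joins the right factor.
\end{definition*}

Since $\Phi_d\otimes\Phi_{d'}=\Phi_{dd'}$, a composition of local transformations is a local transformation.

\subsection{Separation of supports}

The first lemma is a real version of the instantaneous measurement of a nonlocal observable, which was discovered by Vaidman \cite{Va}. The proof adapts the scheme of Beigi and K\"onig \cite{BK}: ordinary teleportation, followed by the port-based teleportation of Ishizaka and Hiroshima \cite{IH}. We give the details, since we need real coefficients, a surjective $A$, and control of a marginal.

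\begin{lemma}\label{separate}
Let $a\ge2$, let $(\eta_s)_{s\in S}$ be an orthonormal family in $\R^a\otimes\cF$, and let $\varepsilon>0$. There are a local transformation $\Lambda$, with $|T|\ge2$, and unit vectors $\Psi_s\in\R^{K\times T}$ with pairwise disjoint supports, such that for all $s\in S$ and $t\in T$
\[
\|\Lambda\eta_s-\Psi_s\|<\varepsilon,\qquad\sum_{k\in K}\Psi_s(k,t)^2=\frac1{|T|}.
\]
\end{lemma}

\begin{proof}
Index the basis of $\R^a$ by $\Z/a$, and let $\rho$ be the rotation of $\R^2$ through $2\pi/a$. For $\kappa=(j,m,l)\in\Z/a\times\Z/a\times\{1,2\}$, define an isometry
\[
\iota_\kappa\colon\R^a\to\R^a\otimes\R^2=\R^{2a},\qquad
\iota_\kappa\delta_i=\delta_{i+m}\otimes\rho^{ij}\delta_l .
\]
Since $\sum_i\rho^{ij}=0$ for $j\ne0$, the $2a^2$ vectors $v_\kappa=a^{-1/2}\sum_i\delta_i\otimes\iota_\kappa\delta_i$ form an orthonormal basis of $\R^a\otimes\R^{2a}$. Expansion in this basis gives
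\[
\eta_s\otimes\Phi_{2a}=(2a^2)^{-1/2}\sum_\kappa v_\kappa\otimes f_{\kappa,s},\qquad
f_{\kappa,s}=(\iota_\kappa\otimes1)\eta_s .
\]
The vectors $f_{\kappa,s}$ lie in the right factor $\R^{2a}\otimes\cF$, which we identify with $\R^D$. For each $\kappa$ they are orthonormal. Regard $S$ as a subset of $\{1,\dots,D\}$, and choose orthogonal matrices $O_\kappa$ with $O_\kappa f_{\kappa,s}=\delta_s$.

Now adjoin $n\ge D^2$ copies of $\Phi_D$. Write $L_i$ and $R_i$ for the left and right spaces of the $i$th copy, and $R_0$ for the space containing $f_{\kappa,s}$. Let
\[
\theta_i\colon R_0\otimes R_1\otimes\dots\otimes R_n\to\bigotimes_{j\ne0,i}R_j
\]
be the contraction with $\Phi_D\in R_0\otimes R_i$. Then $P_i=\theta_i^{\top}\theta_i$ is a projection. Put $\Theta=Dn^{-1/2}(\theta_1,\dots,\theta_n)$, with values in the direct sum of the $n$ target spaces. This sum has a basis indexed by the set $T$ of tuples $t=(i,(r_j)_{j\ne i})$, and $|T|=nD^{n-1}$.

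Let $\xi=f\otimes\Phi_D^{\otimes n}$, where $f\in R_0$ is a unit vector. The vector $D\theta_i\xi$ is the tensor product of $f$, now placed in $L_i$, with the copies of $\Phi_D$ numbered $j\ne i$. It follows that
\[
\langle P_i\xi,\xi\rangle=D^{-2},\qquad\langle P_i\xi,P_j\xi\rangle=D^{-4}\quad(i\ne j).
\]
Since $\Theta^{\top}\Theta=D^2n^{-1}\sum_iP_i$, we get $\|(\Theta^{\top}\Theta-1)\xi\|^2=(D^2-1)/n$. As $|T|\ge D^{n+1}$, there is an isometry $\widetilde\Theta$ with $\Theta=\widetilde\Theta|\Theta|$. It satisfies
\[
\|(\Theta-\widetilde\Theta)\xi\|=\|(|\Theta|-1)\xi\|\le\|(\Theta^{\top}\Theta-1)\xi\|\le Dn^{-1/2}.
\]

Complete the local transformation by applying $\bigoplus_\kappa O_\kappa^{\otimes n}$ on the left and $\widetilde\Theta$ on the right. The left basis is indexed by the tuples $k=(\kappa,l_1,\dots,l_n)$. Replacing $\widetilde\Theta$ by $\Theta$ changes the image of $\eta_s$ by at most $Dn^{-1/2}$, and gives the vector
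\[
\Psi_s(k,t)=(2a^2n)^{-1/2}\,[l_i=s]\prod_{j\ne i}D^{-1/2}(O_\kappa)_{l_jr_j}.
\]
The factor $[l_i=s]$ makes the supports disjoint. Summing the squares over $k$ gives $1/|T|$. It remains to take $n$ large.
\end{proof}

\subsection{Removal of signs and weights}

The nonzero coordinates of $\Psi_s$ have different signs and sizes. We correct them with orthogonal matrices whose first two powers are close to multiples of $0$--$1$ matrices, with a prescribed sign. These come from a paraboloid over a finite field, whose Fourier transform has constant modulus at almost all frequencies. Flatness of this kind is familiar in the spectral theory of dynamical systems; see \cite{Gu,eA}. We also need the signs of the Gauss sums.

\begin{lemma}\label{gauss}
Let $p$ be an odd prime and $\sigma=\pm1$. There are an orthogonal matrix $C$ of size $p^3$ and $0$--$1$ matrices $Q_1,Q_2$, with $p^2$ ones in every column, such that
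\[
\|\sigma C^\gamma-p^{-1}Q_\gamma\|_2^2\le3/p,\qquad\gamma=1,2.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol and $\psi(x)=\exp(2\pi ix/p)$. Choose $\alpha\in\F_p$ with $\chi(\alpha)=\sigma$. Let $Q_\gamma$ be the sum of the translations of $\F_p^3$ by the $p^2$ distinct vectors $\gamma\cdot(u,v,u^2-\alpha v^2)$, where $u,v\in\F_p$. Its eigenvalue on the character indexed by $\xi\in\F_p^3$ is
\[
\sum_{u,v}\psi\bigl(\gamma\xi_1u+\gamma\xi_2v+\gamma\xi_3(u^2-\alpha v^2)\bigr).
\]
For $\xi_3=0$ this is $p^2[\xi=0]$. For $\xi_3\ne0$, complete the squares and use $\sum_u\psi(bu^2)=\chi(b)\mathfrak g$ for $b\neq 0$, where $\mathfrak g^2=\chi(-1)p$. The eigenvalue becomes
\[
\sigma p\,m(\xi)^\gamma,\qquad
m(\xi)=\psi\Bigl(-\frac{\xi_1^2-\alpha^{-1}\xi_2^2}{4\xi_3}\Bigr).
\]
Put $m(\xi)=1$ when $\xi_3=0$, and let $C$ be the convolution operator with eigenvalues $m(\xi)$. It is real and orthogonal, because $m(-\xi)=\overline{m(\xi)}$ and $|m|=1$. Only the characters with $\xi_3=0$ contribute to the error, so
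\[
\|\sigma C^\gamma-p^{-1}Q_\gamma\|_2^2=p^{-3}\bigl((p-\sigma)^2+p^2-1\bigr)\le3/p.\qedhere
\]
\end{proof}

\begin{lemma}\label{indicator}
Let $a\ge2$, let $(\eta_s)_{s\in S}$ be an orthonormal family in $\R^a\otimes\cF$, and let $\varepsilon>0$. There are a local transformation $\Lambda$ and pairwise disjoint sets $E_s\subset K\times T$, all of the same cardinality $q\ge2|T|$, such that for every $s$
\[
\|\Lambda\eta_s-u_{E_s}\|<\varepsilon,\qquad
\sum_{t\in T}\Bigl|\frac{|E_s\cap(K\times\{t\})|}{q}-\frac1{|T|}\Bigr|<\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix vectors $\Psi_s\in\R^{K_0\times T_0}$ given by Lemma~\ref{separate} with error $\varepsilon/2$. Let $w=\sum_s\Psi_s$, and let $\Sigma$ be the support of $w$. It has at least two points. Let $L$ be a large parameter; the symbol $o(1)$ refers to $L\to\infty$.

For $c\in\Sigma$, let $\sigma_c$ be the sign of $w(c)$, and let $p_c$ be the least prime exceeding $L/|w(c)|$. By the prime number theorem,
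\[
\sigma_cp_cw(c)=L(1+o(1)).
\]
Let $C_c$ be the matrix of Lemma~\ref{gauss} for $p_c$ and $\sigma_c$. For $c=(k_0,t_0)$, $k\in K_0$ and $t\in T_0$, put
\[
A_{c,k}=\sigma_cC_c^{[k\ne k_0]},\qquad B_{c,t}=C_c^{-[t\ne t_0]}.
\]
If $(k,t)=c$, then $A_{c,k}B_{c,t}^{\top}$ is $\sigma_c$ times the identity. Otherwise it is $\sigma_cC_c$ or $\sigma_cC_c^2$, so it differs by $o(1)$ from $p_c^{-1}$ times a $0$--$1$ matrix.

Form the orthogonal matrices
\[
A_k=\bigotimes_{c\in\Sigma}A_{c,k},\qquad B_t=\bigotimes_{c\in\Sigma}B_{c,t}
\]
of size $d=\Pi^3$, where $\Pi=\prod_cp_c$. The norm $\|\cdot\|_2$ is multiplicative on tensor products, and the number of factors is fixed. Hence, for $c=(k,t)\in\Sigma$,
\[
A_kB_t^{\top}=\sigma_cp_c\Pi^{-1}Q^{(c)}+o(1),
\]
where $Q^{(c)}$ is a $0$--$1$ matrix with $(\Pi/p_c)^2\ge9$ ones in every column. The main term has norm one. Multiplying by $w(c)$, we obtain
\[
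w(c)A_kB_t^{\top}=L\Pi^{-1}Q^{(c)}+o(1).
\]
The coefficient on the right is positive and does not depend on $c$.

Apply the local transformation given by $d$, $\bigoplus_kA_k$ and $\bigoplus_tB_t$. Here $K=K_0\times\{1,\dots,d\}$ and $T=T_0\times\{1,\dots,d\}$. The image of $\Psi_s$ is the unit vector
\[
\Psi_s'(k,i;t,j)=d^{-1/2}\Psi_s(k,t)(A_kB_t^{\top})_{ij}.
\]
Thus $\Psi_s'=\beta1_{E_s'}+o(1)$, where $\beta=L\Pi^{-1}d^{-1/2}$ and
\[
E_s'=\{(k,i;t,j):\Psi_s(k,t)\ne0,\ Q^{(k,t)}_{ij}=1\}.
\]
These sets are disjoint. The support of $\Psi_s$ meets $K_0\times\{t\}$ for every $t$, so $|E_s'|\ge9|T|$. Taking norms gives $\beta^2|E_s'|=1+o(1)$. Put $q=\min_s|E_s'|$, and choose $E_s\subset E_s'$ of cardinality $q$. Then $\|\Psi_s'-u_{E_s}\|=o(1)$, which gives the first estimate for large $L$.

Since $A_kB_t^{\top}$ is orthogonal, the probability distribution $(\Psi_s')^2$ still has uniform marginal on $T$. The second estimate follows from
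\[
\|(\Psi_s')^2-u_{E_s}^2\|_{\ell^1}\le2\|\Psi_s'-u_{E_s}\|.\qedhere
\]
\end{proof}

\section{Realization of Real Pairs of Hyperfinite Factors}

We now prove the remaining part of assertion 2. Let $(M,N)$ be a real pair of hyperfinite $\II_1$ factors on $\cH$, with antiunitary involution $J$.

\subsection{Splitting off a matrix algebra}

By a theorem of St\o rmer \cite{St} and of Giordano and Jones \cite{GJ}, all involutive $*$-antiautomorphisms of $R$ are conjugate. Apply this to $x\mapsto Jx^*J$ and to the transposition on an infinite tensor product of matrix algebras. We conclude that $M$ is the tracial tensor product of a sequence of matrix algebras whose matrix units commute with $J$, and that every size $d\ge2$ may be assumed to occur infinitely often. We call these algebras the \emph{blocks} of $M$, and we choose blocks of $N$ in the same way.

\begin{lemma}\label{step}
Let a tensor product of blocks as above act normally on the complexification of a real Hilbert space $\cL$, with all matrix units preserving $\cL$. Fix one block, a finite orthonormal family $(\eta_s)_{s\in S}$ in $\cL$, and $\varepsilon>0$.

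Then there are a second block and an identification $\cL=\R^K\otimes\cL'$ under which the matrix units of the two blocks generate $\End(\R^K)\otimes1$, an orthonormal family $(\eta_t')_{t\in T}$ in $\cL'$, and disjoint sets $E_s\subset K\times T$, such that
\[
\Bigl\|\eta_s-q^{-1/2}\sum_{(k,t)\in E_s}\delta_k\otimes\eta_t'\Bigr\|<2\varepsilon .
\]
The sets $E_s$ have common cardinality $q\ge2|T|$ and satisfy the second estimate of Lemma~\textup{\ref{indicator}}.
\end{lemma}

\begin{proof}
The first block gives a decomposition $\cL=\R^a\otimes\mathcal K$. All the $\eta_s$ lie in $\R^a\otimes\cF$ for some finite-dimensional $\cF\subset\mathcal K$. Lemma~\ref{indicator} provides sets $E_s$ and a local transformation, with data $d,A,B$.

Any other block of size $d$ gives a decomposition $\mathcal K=\R^d\otimes\cL'$. Write $\zeta\in\cF$ as $\sum_i\delta_i\otimes\zeta^i$, and define
\[
\Gamma\colon\cF\otimes\R^d\to\cL',\qquad\Gamma(\zeta\otimes\delta_i)=d^{1/2}\zeta^i .
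\]
Then $\eta_s=(1\otimes\Gamma)(\eta_s\otimes\Phi_d)$. If $m_{ij}$ are the matrix units of this block, then
\[
\langle\Gamma(\zeta\otimes\delta_i),\Gamma(\zeta'\otimes\delta_j)\rangle=d\,\langle m_{ji}\zeta,\zeta'\rangle .
\]
Let the block tend to infinity among the blocks of size $d$. Every weak cluster point of $m_{ji}$ is central, so it is the scalar $\tau(m_{ji})=\delta_{i,j}/d$. Therefore $\Gamma^{\top}\Gamma\to1$. Choose the block so that $\|\Gamma-\Gamma_0\|<\varepsilon$ for an isometry $\Gamma_0$.

The space $\cL'$ is infinite-dimensional, so there is an isometry $\Delta\colon\R^T\to\cL'$ with $\Delta B=\Gamma_0$. Put $\eta_t'=\Delta\delta_t$, and identify $\R^a\otimes\R^d$ with $\R^K$ by means of $A$. Then $\eta_s$ is within $\varepsilon$ of $(1\otimes\Delta)\Lambda\eta_s$, which is within $\varepsilon$ of $(1\otimes\Delta)u_{E_s}$.
\end{proof}

\subsection{The induction}

Let $\cL_0$ be the real space of $J$-fixed vectors in $\cH$, and let $(\xi_i)$ be a dense sequence in it. We construct decompositions $\cL_{n-1}=\R^{K_n}\otimes\cL_n$ and finite orthonormal families $(\eta^n_s)_{s\in S_n}$ in $\cL_n$. The family for $n=0$ consists of one unit vector.

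At step $n$, the unused blocks of both factors act on $\cL_{n-1}$. Apply Lemma~\ref{step} to the unused blocks of $M$ if $n$ is odd, and to those of $N$ if $n$ is even. Take the first unused block, the family $(\eta_s^{n-1})$, and $\varepsilon=2^{-n-1}|S_{n-1}|^{-1/2}$. We obtain $K_n$, $T_n$, $q_n$, sets $E^n_s$, and vectors $\eta^n_t$ for $t\in T_n$. Add finitely many vectors to this orthonormal family, obtaining an index set $S_n\supset T_n$, so that
\[
\xi_1,\dots,\xi_n\in\R^{K_1\times\dots\times K_n}\otimes\operatorname{span}\{\eta_s^n:s\in S_n\},\qquad
|S_n|\ge nq_1\cdots q_n .
\]
Every block is eventually used. Hence the algebras $\End(\R^{K_n})$ with odd $n$ generate $M$, and those with even $n$ generate $N$.

Put $\Omega_n=K_1\times\dots\times K_n\times S_n$, and define isometries
\[
\begin{aligned}
W_n&\colon\R^{\Omega_n}\to\cL_0,& W_n(\delta_{\mathbf k}\otimes\delta_s)&=\delta_{\mathbf k}\otimes\eta^n_s,\\
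I_n&\colon\R^{\Omega_{n-1}}\to\R^{\Omega_n},& I_n(\delta_{\mathbf k}\otimes\delta_s)&=\delta_{\mathbf k}\otimes u_{E^n_s}.
\end{aligned}
\]
The operator $W_nI_n-W_{n-1}$ is the tensor product of an identity with an operator having $|S_{n-1}|$ columns, each of norm less than $2\varepsilon$. Consequently,
\begin{equation*}\tag{$*$}
\|W_nI_n-W_{n-1}\|\le2^{-n}.
\end{equation*}

\subsection{The measure space and the actions}

Call $(k_1,\dots,k_n,t)\in\Omega_n$ a \emph{child} of $(k_1,\dots,k_{n-1},s)\in\Omega_{n-1}$ if $(k_n,t)\in E^n_s$. Each element of $\Omega_{n-1}$ has $q_n\ge2$ children. Since the sets $E^n_s$ are disjoint, each element of $\Omega_n$ has at most one parent. Thus $\bigsqcup_n\Omega_n$ is a forest of rooted trees.

Let $X$ be the space of infinite branches starting at the roots. It is a countable disjoint union of Cantor sets. For $\omega\in\Omega_n$, let $X_\omega$ be the set of branches through $\omega$, and put
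\[
\mu(X_\omega)=(q_1\cdots q_n)^{-1}.
\]
This defines a nonatomic Radon measure. It is infinite, by the lower bound on $|S_n|$.

Make each $K_n$ a cyclic group, and put
\[
G_0=\bigoplus_{n\text{ odd}}K_n,\qquad H_0=\bigoplus_{n\text{ even}}K_n .
\]
An element of $G_0\times H_0$ acts by translation on $\Omega_n$ for all large $n$, and it preserves the parent relation between these levels. A branch is determined by any of its tails. So we obtain an action of $G_0\times H_0$ on $X$ by measure-preserving homeomorphisms. Every branch has well-defined coordinates $k_1,k_2,\dots$, and the group translates them. In particular, the action is free.

Identify $\delta_\omega$ with the normalized indicator of $X_\omega$. The spaces $\R^{\Omega_n}$ become an increasing sequence of subspaces with dense union in the real space $L^2(X,\mu)$, and the maps $I_n$ become the inclusions. By $(*)$, the maps $W_n$ converge on this union to an isometry $W$, and $\|W-W_n\|\le2^{-n}$ on $\R^{\Omega_n}$. The range of $W_n$ contains $\xi_i$ for $n\ge i$, so $W$ has dense range. It therefore extends to a unitary operator
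\[
W\colon L^2(X,\mu)\to\cH .
\]

The translations by $K_m$ and the functions of $k_m$ generate a copy of $\End(\R^{K_m})$ acting on $L^2(X,\mu)$. For $n\ge m$ it preserves $\R^{\Omega_n}$, and $W_n$ intertwines it with the copy acting on $\cL_0$. The same is then true of $W$. Hence \emph{$W^*MW$ is generated by the operators of $G_0$ and the functions of the odd coordinates, while $W^*NW$ is generated by the operators of $H_0$ and the functions of the even coordinates.}

\subsection{Invariant functions and wandering sets}

We must show that there are no other invariant functions. For $f\in L^\infty(X)$ and $\omega\in\Omega_n$, let $f_n(\omega)$ be the mean of $f$ over $X_\omega$. Then
\begin{equation*}\tag{$**$}
f_{n-1}(\mathbf k,s)=\frac1{q_n}\sum_{(k,t)\in E^n_s}f_n(\mathbf k,k,t).
\end{equation*}
By the martingale convergence theorem, these means converge to $f$ along almost every branch.

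Let $f$ be $H_0$-invariant, and let $n$ be even. Then $f_n$ does not depend on $k_2,k_4,\dots,k_n$. By $(**)$ and the second estimate of Lemma~\ref{indicator}, the number $f_{n-1}(\mathbf k,s)$ differs by at most $2^{-n}\|f\|_\infty$ from
\[
\phi_n(\mathbf k)=\frac1{|T_n|}\sum_{t\in T_n}f_n(\mathbf k,0,t).
\]
The function $\phi_n$ depends only on odd coordinates, and $\phi_n\to f$ almost everywhere. So $\cC_{H_0}$ consists exactly of the bounded measurable functions of the odd coordinates. The same argument, with $n$ odd, applies to $\cC_{G_0}$. Therefore
\[
W\cA_{G_0}W^*=M,\qquad W\cA_{H_0}W^*=N .
\]

The quotient spaces are $Y=\prod_{n\text{ odd}}K_n$ and $Z=\prod_{n\text{ even}}K_n$. The faithful normal traces of $M$ and $N$ induce the Haar measures on them, so these measures lie in the quotient measure classes. The groups $G_0$ and $H_0$ act on $Y$ and $Z$ freely and ergodically. This gives condition (3), and also the ergodicity of $G_0\times H_0$ on $X$. We have constructed a dual pair.

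Now let $f$ be the indicator of an $H_0$-wandering set. For even $n$, disjointness of its translates gives $\sum_{k\in K_n}f_n(\mathbf k,k,t)\le1$. By $(**)$,
\[
f_{n-1}\le|T_n|/q_n\le1/2 .
\]
Hence $f=0$ almost everywhere. So $H_0$ has no fundamental domain, and the same holds for $G_0$.

\subsection{Prescribing the quotient systems}

Finally, consider the actions of $G$ and $H$ given in assertion 2. By \cite{OW}, we may realize them on $Y$ and $Z$ with the same orbits as $G_0$ and $H_0$. Let $b\colon G\times Y\to G_0$ and $c\colon H\times Z\to H_0$ be the corresponding cocycles, and put
\[
gx=b(g,y(x))\,x,\qquad hx=c(h,z(x))\,x .
\]
These are measure-preserving actions on $X$, with the same orbits as $G_0$ and $H_0$. They commute, because $y$ is $H_0$-invariant and $z$ is $G_0$-invariant. The invariant functions are unchanged, so we have a dual pair with the prescribed quotient systems and without fundamental domains. Moreover,
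\[
U_g=\sum_{g_0\in G_0}U_{g_0}1_{\{b(g,\cdot)=g_0\}}\in\cA_{G_0},
\]
and in the same way $U_{g_0}\in\cA_G$. Thus $\cA_G=\cA_{G_0}$, and likewise $\cA_H=\cA_{H_0}$. This completes the proof of Theorem~\ref{main}.\qed

\begin{remark*}
The actions of $G_0$ and $H_0$ are free, commuting and transversal actions by homeomorphisms of a locally compact space, and they preserve an infinite continuous measure. So they meet all the conditions of the topological scheme in \cite[Section 1]{V}, except the condition that orbits have no limit points.
\end{remark*}

\section{Examples}

(a) Let $\lambda_1=\lambda_2=(1+\sqrt5)/2$, so that $\lambda_1\lambda_2=4\cos^2(\pi/5)$. Take any two irrational rotations of the circle as the quotient systems. We obtain two commuting transformations which represent the two rotation algebras by factors of type $\II_1$, \emph{each with the golden ratio as its coupling constant}. A subfactor of index less than $4$ has trivial relative commutant \cite{J}. Hence these factors together generate all bounded operators on $L^2(X,\mu)$. However, they are not mutual commutants, and neither has a cyclic vector.

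(b) Apply assertion 2 to a real pair $(M,M')$ with any prescribed $\lambda(M)\in(0,\infty)$. The resulting factors are mutual commutants with reciprocal coupling constants, although both actions are conservative. So fundamental domains are not necessary for these conclusions of Vershik's theorem.

(c) Let an infinite countable group $\Gamma$ act freely and ergodically on a probability space $X_0$, preserving the measure. The actions $g(x,\gamma)=(x,g\gamma)$ and $h(x,\gamma)=(hx,\gamma h^{-1})$ on $X_0\times\Gamma$ form a dual pair with both coupling constants equal to one. Coupling constants multiply under direct products of dual pairs. Hence the whole range in assertion 3 occurs for $G=H=\Gamma\times\Z$. In particular, hyperbolicity in assertion 5 cannot be replaced by nonamenability.

(d) The reality condition does exclude some pairs. By \cite{C}, there is an automorphism $\theta$ of $R$ with outer period $3$ and obstruction $\exp(2\pi i/3)$. On the sum of three copies of $L^2(R)$, let $M=R$ act by left multiplication. Let $N$ consist of the right multiplications by $(x,\theta(x),\theta(x))$, $x\in R$. This bimodule has two isotypic components, of multiplicities one and two. An antiunitary operator normalizing $M$ and $N$ would preserve each of them. It would thus induce an antilinear automorphism of $R$ commuting with $\theta$ modulo inner automorphisms, and the obstruction of $\theta$ would be real. So this pair does not come from any dual pair of dynamical systems.

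\begin{thebibliography}{99}

\bibitem{eA}
e.~H. el Abdalaoui, \emph{Spectral ergodic Banach problem and flat polynomials}, arXiv:1508.06439.

\bibitem{BK}
S.~Beigi and R.~K\"onig, \emph{Simplified instantaneous non-local quantum computation with applications to position-based cryptography}, New J. Phys. \textbf{13} (2011), 093036.

\bibitem{C}
A.~Connes, \emph{Periodic automorphisms of the hyperfinite factor of type $\II_1$}, Acta Sci. Math. (Szeged) \textbf{39} (1977), 39--66.

\bibitem{DV}
S.~Deprez and S.~Vaes, \emph{A classification of all finite index subfactors for a class of group-measure space $\II_1$ factors}, arXiv:1002.2129.

\bibitem{Fu}
A.~Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. (2) \textbf{150} (1999), 1083--1108.

\bibitem{GJ}
T.~Giordano and V.~Jones, \emph{Antiautomorphismes involutifs du facteur hyperfini de type $\II_1$}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A29--A31.

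\bibitem{Gr}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~182, Cambridge Univ. Press, 1993.

\bibitem{Gu}
M.~Guenais, \emph{Morse cocycles and simple Lebesgue spectrum}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 437--446.

\bibitem{IPR}
I.~Ishan, J.~Peterson, and L.~Ruth, \emph{Von Neumann equivalence and properly proximal groups}, arXiv:1910.08682.

\bibitem{IH}
S.~Ishizaka and T.~Hiroshima, \emph{Asymptotic teleportation scheme as a universal programmable quantum processor}, Phys. Rev. Lett. \textbf{101} (2008), 240501.

\bibitem{J}
V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{MvN}
F.~J. Murray and J.~von Neumann, \emph{On rings of operators}, Ann. of Math. (2) \textbf{37} (1936), 116--229.

\bibitem{OW}
D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

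\bibitem{PV}
S.~Popa and S.~Vaes, \emph{Unique Cartan decomposition for $\II_1$ factors arising from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. \textbf{694} (2014), 215--239.

\bibitem{R}
M.~A. Rieffel, \emph{Commutation theorems and generalized commutation relations}, Bull. Soc. Math. France \textbf{104} (1976), 205--224.

\bibitem{St}
E.~St\o rmer, \emph{Real structure in the hyperfinite factor}, Duke Math. J. \textbf{47} (1980), 145--153.

\bibitem{T}
M.~Takesaki, \emph{A generalized commutation relation for the regular representation}, Bull. Soc. Math. France \textbf{97} (1969), 289--297.

\bibitem{Va}
L.~Vaidman, \emph{Instantaneous measurement of nonlocal variables}, Phys. Rev. Lett. \textbf{90} (2003), 010402.

\bibitem{V}
A.~M. Vershik, \emph{Strange factor representations of type $\II_1$ and pairs of dual dynamical systems}, Mosc. Math. J. \textbf{3} (2003), no.~4, 1441--1457.

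\end{thebibliography}

\end{document}
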